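\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Triangles, chromatic number, and crossings per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\cP{\mathcal{P}}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-planar if it can be drawn in the plane with at most $k$ crossings
on each edge. The largest chromatic number of a triangle-free $k$-planar graph
was known to lie between $\Omega(k^{1/3}/\log^{2/3}k)$, which comes from Kim's
Ramsey graphs, and $O(\sqrt{k}/\log k)$, a recent bound of Brada\v{c}, Fox,
Steiner, Sudakov, and Zhang. We improve both bounds and prove that the correct
order is $(k/\log k)^{1/3}$. We also show that for each fixed $r\ge 3$ the
largest chromatic number of a $K_r$-free $k$-planar graph is
$k^{(r-2)/(2r-3)+o(1)}$.
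\end{abstract}

\section{Introduction}

Gr\"otzsch proved that forbidding triangles saves one color in the plane. On
other surfaces it saves much more. Heawood's bound for genus $g$ has order
$\sqrt g$, while Gimbel and Thomassen~\cite{GT1,GT2} showed that for
triangle-free graphs the right order is $g^{1/3}/\log^{2/3}g$. Their answer
agrees with the answer to a simpler question. A triangle-free graph with $m$
edges has chromatic number $O(m^{1/3}/\log^{2/3}m)$~\cite{PT,GT2}, and the Ramsey
graphs of Kim~\cite{K} show that this is sharp.
\smallskip

Instead of adding handles, one can allow crossings. A graph is {\it $k$-planar}
if it has a drawing in the plane in which every edge is crossed at most $k$
times. (As usual, no three edges cross at one point.) Pach and
T\'oth~\cite{PaT} proved that such graphs have average degree $O(\sqrt k)$. So
they have chromatic number $O(\sqrt k)$, and complete graphs attain this order.
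Let $f_r(k)$ denote the largest chromatic number of a $K_r$-free $k$-planar
graph.
\smallskip

The problem of estimating $f_3(k)$ is the analogue for crossings of the one
solved by Gimbel and Thomassen. Every graph with at most $k$ edges is $k$-planar,
so Kim's graphs give $f_3(k)=\Omega(k^{1/3}/\log^{2/3}k)$. In the other
direction, Brada\v{c}, Fox, Steiner, Sudakov, and Zhang~\cite{BFSSZ} recently
proved that $f_3(k)=O(\sqrt k/\log k)$. As far as we know, these were the best
bounds available. Neither one is sharp.

\begin{theorem}\label{main}
$f_3(k)=\Theta\big((k/\log k)^{1/3}\big)$.
\end{theorem}

Thus $k$ crossings per edge can force more colors than $k$ edges or $k$ handles
can, by a factor of order $\log^{1/3}k$. The graphs in our lower bound can be
drawn with their vertices in convex position, and they have no large independent
set. So Theorem~\ref{main} also holds for outer $k$-planar graphs and for the
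fractional chromatic number. For larger cliques we determine the exponent.

\begin{theorem}\label{cliques}
For each fixed $r\ge 3$, we have $f_r(k)=k^{(r-2)/(2r-3)+o(1)}$.
\end{theorem}

The bound for graphs with $m$ edges comes from a dichotomy: either all degrees
are small, or some neighborhood is a large independent set. We apply this
dichotomy inside small pieces of the drawing. The difficulty is that some
vertices have many neighbors outside their piece. They must be colored first,
using larger pieces, and this repeats for about $\log k$ levels that all have to
share one palette. For the lower bound we place about $\log k$ dense
triangle-free graphs in a row and join them by random edges that become sparser
with distance. The dense graphs use the construction of Hefty, Horn, King, and
Pfender~\cite{HHKP}, who overlay two random blow-ups; their work builds on that
of Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS}.
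\smallskip

Section~\ref{known} collects the results that we borrow. In Section~\ref{cut} we
construct the pieces and levels. Sections~\ref{upper} and~\ref{lower} prove the
two halves of Theorem~\ref{main}. In Section~\ref{remarks} we prove
Theorem~\ref{cliques} and mention some questions that remain. Logarithms are
natural unless a base is shown, and $k$ is always sufficiently large.

\section{Colorings and random graphs}\label{known}

We need two results on coloring. The first is due to
Wood~\cite[Proposition 45]{W}.

\begin{theorem}[Wood]\label{wood}
The vertices of a $k$-planar graph can be split into $12$ classes, each of which
induces a graph whose components have $O(k^{7/2})$ vertices.
\end{theorem}

The second is Theorem 1.1 of~\cite{BFSSZ}.

\begin{theorem}[Brada\v{c}, Fox, Steiner, Sudakov, and Zhang]\label{degen}
There are constants $c,C>0$ such that, for $d\ge1$, every triangle-free
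$d$-degenerate graph on $n\le 2^{cd}$ vertices has chromatic number at most
$Cd/\log(d/\log n)$.
\end{theorem}

If $X$ is a sum of independent indicator variables with mean $\mu$, then
Chernoff's bounds say that $\Pr(X\le\mu/2)\le e^{-\mu/8}$, and that
$\Pr(X\ge 2a)\le e^{-a/3}$ for all $a\ge\mu$.

Let $M$ be the adjacency matrix of the random graph $G(N,\rho)$, where
$N\rho\ge\log^5N$. Vu~\cite{V}, refining work of F\"uredi and Koml\'os, showed
that the operator norm of $M-\mathbb{E}M$ is at most $3\sqrt{N\rho}$ with
probability $1-o(1)$. When this holds, every vector $w$ satisfies
$\|Mw\|_2\le\rho\sqrt N\,\|w\|_1+4\sqrt{N\rho}\,\|w\|_2$, and hence
\begin{equation}\label{spectral}
\|Mw\|_2^2\le 2N\rho^2\|w\|_1^2+32N\rho\|w\|_2^2 .
\end{equation}

To {\it clean} a graph is to delete the edges of a maximal family of
edge-disjoint triangles, chosen by some fixed rule. The result is triangle-free.
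The following argument is due to Krivelevich~\cite{Kr}.

\begin{lemma}\label{clean}
Form a graph on $n$ vertices by including each pair $e$ independently with
probability $p_e\le p$, where $np^2\le 1/50$, and then clean it. If $E$ is a
fixed set of pairs and $\mu=\sum_{e\in E}p_e$, then the probability that no pair
of $E$ is an edge of the cleaned graph is at most $2e^{-\mu/8}$.
\end{lemma}
\begin{proof}
Except with probability $e^{-\mu/8}$, at least $\mu/2$ pairs of $E$ are included.
If all of them are deleted, then there are $s=\lceil\mu/6\rceil$ edge-disjoint
triangles that each contain a pair of $E$. The expected number of triangles
containing a pair of $E$ is at most $\mu/50$. So the probability that $s$
edge-disjoint ones appear is at most
$(\mu/50)^s/s!\le(6e/50)^s\le e^{-\mu/6}$.
\end{proof}

\section{Cutting a $k$-planar graph}\label{cut}

A {\it layout} of a graph $G$ is a tree $T$ of maximum degree at most $3$ whose
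nodes include the vertices of $G$, with the following property. For each edge $z$
of $T$ there are a set $H(z)$ of at most $12$ vertices of $G$ and a set $F(z)$ of
at most $48k$ edges of $G$, such that every edge of $G$ joining the two
components of $T-z$ lies in $F(z)$ or has an end in $H(z)$.

The next lemma is a variant of the layering argument that Dujmovi\'c, Eppstein,
and Wood~\cite{DEW} used for $k$-planar graphs.

\begin{lemma}\label{layout}
The vertices of a connected $k$-planar graph $G$ can be partitioned into sets
$V_0,V_1,\ldots$ so that each edge lies within one set or joins consecutive sets,
and each $G[V_j]$ has a layout.
\end{lemma}
\begin{proof}
Put a new node at every crossing, and subdivide each edge $k$ times next to each
of its ends. This gives a connected planar graph $G'$. Each edge of $G$ becomes a
walk of length at most $3k+1$, each new node lies on at most two of these walks,
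and distinct vertices of $G$ are at distance more than $k$ in $G'$. Take a
breadth-first spanning tree of $G'$, and let $V_j$ consist of the vertices of $G$
with depth in $[4kj,4k(j+1))$. No edge of $G$ skips a set.

It is well known that $G'$ has a tree decomposition in which every bag is the
union of three paths from the root in the spanning tree. (Triangulate $G'$, and
give each face the paths to its corners; the faces are joined across the edges
outside the spanning tree. See~\cite{E}.) Fix $j$. By duplicating bags, we may
assume that the decomposition tree $T$ has maximum degree at most $3$, and that
each $v\in V_j$ has its own leaf whose bag contains $v$. We identify $v$ with
that leaf.

For an edge $z$ of $T$, take the bag at one end of $z$. Let $H(z)$ be the set of
vertices of $V_j$ in this bag, and let $F(z)$ be the set of edges of $G[V_j]$
whose walks have an interior node in it. A path from the root contains at most
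$4$ vertices of $V_j$, so $|H(z)|\le12$. The walks of the edges of $G[V_j]$ stay
within $8k$ consecutive depths, so $|F(z)|\le 3\cdot 8k\cdot2$. Finally, if $z$
separates the ends of an edge, then the walk of that edge meets the bag.
\end{proof}

Call a graph {\it small} if it has at most $k^4$ vertices and has a layout. By
Theorem~\ref{wood} and Lemma~\ref{layout}, with one palette for even $j$ and
another for odd $j$, we obtain the following reduction.
\begin{equation}\label{reduce}
\mbox{If every small $K_r$-free graph is $c$-colorable, then $f_r(k)\le 24c$.}
\end{equation}

The {\it degree} of a subtree of $T$ is the number of edges of $T$ that leave it.
A {\it piece} is a subtree of degree at most $3$. When $T$ is partitioned into
pieces, we call the edges between pieces {\it cuts}. We split pieces by the
method of Frederickson~\cite{F}.

\begin{lemma}\label{split}
Suppose that the nodes of a piece $P$ have nonnegative weights, each at most
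$\sigma/2$, with sum $W$. Then $P$ can be partitioned into pieces of weight at
most $\sigma/2$ by at most $12W/\sigma$ new cuts.
\end{lemma}
\begin{proof}
Start with the single nodes of $P$. Merge two adjacent pieces whenever their
union is a piece of weight at most $\sigma/2$. Suppose that $N$ pieces remain at
the end. Together with at most three leaves, one for each edge leaving $P$, they
form a tree of maximum degree at most $3$. So at most $(N+1)/2$ of them have
degree $3$, and at most $(N-1)/2$ of the $N-1$ new cuts join two pieces of degree
$3$. Every other new cut joins two pieces whose union is a piece, so their total
weight exceeds $\sigma/2$. Summing over these cuts gives
$\frac{N-1}{2}\cdot\frac{\sigma}{2}\le3W$.
\end{proof}

We now give each vertex $v$ a nonnegative integer {\it level} $\lambda(v)$. For a
subtree $P$, put
$$w_i(P)=\sum_{v\in P,\ \lambda(v)\ge i}(\lambda(v)-i+1)^5,$$
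where the sum is over vertices of $G$. A piece with small $w_i$ has few vertices
of level $i$, and still fewer of much higher level.

\begin{lemma}\label{levels}
There is an absolute constant $A\ge1$ with the following property. Let $G$ be a
small graph with $n$ vertices and layout $T$, and let $1\le d_1,d_2\le\sqrt k$.
Then there are levels $\lambda(v)\le\log_2n$, and for each $i$ two partitions
$\cP_i^1$ and $\cP_i^2$ of $T$ into pieces, such that for $s=1,2$:
\begin{enumerate}
\item[(a)] every $P\in\cP_i^s$ has $w_i(P)\le Ak/d_s$;
\item[(b)] every vertex of level $i$ has at most $d_s+36$ neighbors outside its
piece of $\cP_i^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_0=\sum_{h\ge0}(h+1)^52^{-h}$, $A=20000c_0$, and $\sigma_s=Ak/d_s$. Start
with all levels equal to $0$ and all partitions equal to $\{T\}$. Call a vertex
{\it $i$-bad} if, for some $s$, it lies in $H(z)$ for a cut $z$ of $\cP_i^s$, or
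it is incident with more than $d_s$ edges in the union of the sets $F(z)$ over
these cuts. Perform the following operations, in any order, for as long as
possible.
\begin{itemize}
\item If $P\in\cP_i^s$ has $w_i(P)>\sigma_s$, split it by Lemma~\ref{split}, with
$\sigma=\sigma_s$.
\item If a vertex of level $i$ is $i$-bad, raise its level by one.
\end{itemize}
Cuts are never removed, so an $i$-bad vertex stays $i$-bad.

We claim that at all times, for every $i$, at most $n2^{-i}$ vertices have level
at least $i$. Suppose that this has held so far. Then all levels are at most
$\log_2n$, so every node has weight at most $(1+\log_2n)^5\le\sigma_s/2$, as
Lemma~\ref{split} requires. Also $w_i(T)\le c_0n2^{-i}$.

To count the cuts of $\cP_i^s$, consider the sum of $\max\{0,w_i(P)-\sigma_s/2\}$
over its pieces. Initially this is at most $w_i(T)$, and raising a level
increases it by no more than it increases $w_i(T)$. Splitting a piece of weight
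$W>\sigma_s$ decreases it by at least $W/2$ and creates at most $12W/\sigma_s$
cuts. So $\cP_i^s$ has at most $24w_i(T)/\sigma_s$ cuts. The number of $i$-bad
vertices is therefore at most
$$\sum_{s=1}^2\frac{24w_i(T)}{\sigma_s}\Big(12+\frac{96k}{d_s}\Big)
\le\frac{5184}{A}\,w_i(T)\le n2^{-i-1}.$$
If the next operation raises a vertex from level $i$, then this vertex and all
those already above level $i$ are $i$-bad. This proves the claim, and shows that
the process stops.

When it stops, (a) holds. Let $v$ have level $i$, and let $u$ be a neighbor
outside its piece of $\cP_i^s$. One of the at most three cuts $z$ leaving this
piece separates $u$ from $v$. Since $v$ is not $i$-bad, we have $v\notin H(z)$,
so $uv\in F(z)$ or $u\in H(z)$. The first alternative accounts for at most $d_s$
neighbors and the second for at most $36$.
\end{proof}

\section{The upper bound}\label{upper}

\begin{proposition}\label{upperprop}
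$f_3(k)=O\big((k/\log k)^{1/3}\big)$.
\end{proposition}
\begin{proof}
By \eqref{reduce} it suffices to color a small triangle-free graph $G$. Put
$$\ell=\log k,\qquad q=(k/\ell)^{1/3},\qquad t=q\ell,$$
so that $k=q^2t$. Apply Lemma~\ref{levels} with $d_1=t$ and $d_2=q$. There are at
most $7\ell$ levels. We first color some of the vertices from a palette of
$\lceil 90Aq\rceil$ colors, and then show that the remaining graph is sparse.

A {\it round} takes an independent set of uncolored vertices and gives a single
color to at least half of them, keeping the coloring proper. By averaging, this
is possible provided that each vertex in the set sees at most half of the palette
on its neighbors. We verify this condition below.

Treat the levels $i$ in decreasing order, and for each $i$ treat the pieces
$P\in\cP_i^1$ in any order. Let $n_j$ be the number of vertices of level $j$ in
$P$. The treatment of $(i,P)$ has two steps.

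{\bf Step 1.} While the uncolored vertices of level $i$ in $P$ contain an
independent set of size at least $t$, perform a round on it. This takes at most
$2n_i/t$ rounds. Let $U$ be the set of vertices of level $i$ in $P$ that are left
uncolored. Neighborhoods are independent, so every vertex of $G$ has fewer than
$t$ neighbors in $U$.

{\bf Step 2.} For $h\ge1$, let $U_h$ be the set of vertices of $U$ that have at
least $t/h^2$ neighbors of level $i+h$ in $P$. Counting these edges from the
other side gives $|U_h|\le h^2n_{i+h}$. For each $h$ in turn, while the uncolored
vertices of $U_h$ contain an independent set of size at least $t/h^2$, perform a
round on it. This takes at most $2h^4n_{i+h}/t$ rounds. Afterwards every vertex
of $G$ has fewer than $t/h^2$ uncolored neighbors in $U_h$.

The total number of rounds spent on $(i,P)$ is at most
\begin{equation}\label{rounds}
\frac2t\sum_{u\in P,\ \lambda(u)\ge i}(\lambda(u)-i+1)^4
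\le\frac{2w_i(P)}{t}\le\frac{2Ak}{t^2}=\frac{2Aq}{\ell}.
\end{equation}

We now bound the number of colors seen by a vertex $v$ of level $i$ while level
$i$ is being treated. Let $Q$ be the piece of $\cP_i^2$ that contains $v$. At
most $q+36$ neighbors of $v$ lie outside $Q$. Every color that appears in $Q$ was
used in a round for some $(j,P)$, where $j\ge i$ and $P\in\cP_j^1$ meets $Q$. By
the first expression in \eqref{rounds}, the pairs with $P\subseteq Q$ account for
at most
$$\frac2t\sum_{u\in Q}\ \sum_{i\le j\le\lambda(u)}(\lambda(u)-j+1)^4
\le\frac{2w_i(Q)}{t}\le\frac{2Ak}{qt}=2Aq$$
rounds. Any other piece meeting $Q$ contains an edge of $T$ that leaves $Q$, so
there are at most three such pieces for each $j$. By \eqref{rounds} they account
for at most $21\ell\cdot2Aq/\ell=42Aq$ rounds. Hence $v$ sees at most $45Aq$
colors, and every round can be performed.

Let $G_0$ be the graph induced by the vertices that remain uncolored. We orient
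each edge $uv$ of $G_0$ as follows. Name its ends so that $\lambda(v)=i$ and
$\lambda(u)=i+h$ with $h\ge0$, and let $P$ be the piece of $\cP_i^1$ containing
$v$. If $u\in P$, $h\ge1$, and $v$ lies in the set $U_h$ for $(i,P)$, direct the
edge from $u$ to $v$. Otherwise direct it from $v$ to $u$.

Consider the edges directed out of a fixed vertex. Of those in which it plays the
role of $v$, at most $t+36$ leave $P$, fewer than $t$ stay in $P$ with $h=0$, and
fewer than $t/h^2$ stay in $P$ for each $h\ge1$. When it plays the role of $u$,
the value of $h$ determines $i$ and $P$, and by Step~2 there are fewer than
$t/h^2$ such edges. So every out-degree is at most $2t+36+\pi^2t/3\le6t$, and
$G_0$ is $12t$-degenerate. Since $G_0$ has at most $k^4$ vertices,
Theorem~\ref{degen} colors it with $O(t/\ell)=O(q)$ new colors.
\end{proof}

\section{The lower bound}\label{lower}

\begin{proposition}\label{lowerprop}
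For every large integer $t$ there is a triangle-free graph with
$\Theta(t^2/\log t)$ vertices and independence number $O(t)$ that can be drawn
with $O(t^3/\log^2t)$ crossings per edge.
\end{proposition}

Given $k$, take $t$ to be a small constant times $(k\log^2k)^{1/3}$, rounded
down. The graph in Proposition~\ref{lowerprop} is then $k$-planar, and its
chromatic number is $\Omega(t/\log t)=\Omega((k/\log k)^{1/3})$. So this
proposition will complete the proof of Theorem~\ref{main}. Below, ``almost
surely'' means with probability tending to $1$ as $t\to\infty$.

In this section $\ell=\log t$, and $x=2^H$ is the power of two with
$\ell\le x<2\ell$. Put
$$m=\Big\lfloor\frac{10^{-7}t^2}{x\ell}\Big\rfloor,\quad n=xm,\quad b=\ell^3,
\quad N=\Big\lceil\frac mb\Big\rceil,\quad\rho=\frac{600x\ell}{t},
\quad\theta=\frac{x^{3/8}}{t}.$$
We will use that $n\le t^2$, $N\rho=t^{1-o(1)}$, and
\begin{equation}\label{params}
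N\rho^2=o(1),\qquad n\theta^2=o(1),\qquad N\rho b\le 1.2\cdot10^{-4}\,t .
\end{equation}

Place $n$ vertices on a line, and divide them into $x$ consecutive {\it blocks}
of size $m$. For $0\le h\le H/4$, also divide them into $2^h$ consecutive
{\it $h$-windows} of equal size. Make the following random choices independently.
\begin{itemize}
\item Give each vertex a red label and a blue label, both uniform in
$\{1,\ldots,N\}$. A {\it red class} is the set of vertices of one block with a
given red label, and a {\it blue class} is defined likewise.
\item Take two copies $R$ and $B$ of $G(N,\rho)$ on the set of labels.
\item Form a graph $\Gamma$ by joining each two vertices in different blocks with
probability $2^{3h/2}/t$, where $h\le H/4$ is largest such that they lie in one
$h$-window. All of these probabilities are at most $\theta$.
\end{itemize}
Let $R'$, $B'$, and $\Gamma'$ be obtained by cleaning $R$, $B$, and $\Gamma$. By
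\eqref{params}, Lemma~\ref{clean} applies to all three.

A pair of vertices in one block is {\it $R$-closed} if their red labels have a
common neighbor in $R$, and {\it $B$-closed} if their blue labels have a common
neighbor in $B$. It is {\it $\Gamma$-closed} if the two vertices have a common
neighbor in $\Gamma$. The pair is a {\it red edge} if its red labels are adjacent
in $R'$ and it is neither $B$-closed nor $\Gamma$-closed. It is a {\it blue edge}
if its blue labels are adjacent in $B'$ and it is neither $R$-closed nor
$\Gamma$-closed. Let $G$ consist of the red edges, the blue edges, and the edges
of $\Gamma'$.

The graph $G$ is triangle-free. Indeed, a triangle meeting three blocks would lie
in $\Gamma'$, and one meeting exactly two blocks would contain a $\Gamma$-closed
pair. A triangle inside a block has two edges of the same color, say red. Its
third edge is then $R$-closed, so it is not blue. Thus all three edges are red,
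which gives a triangle in $R'$.

\begin{lemma}\label{typical}
Almost surely the following hold.
\begin{enumerate}
\item[(a)] Every class has at most $2b$ vertices.
\item[(b)] Every subset $I$ of a block with $1\le|I|\le2t$ meets more than
$|I|/2$ classes, counting both colors.
\item[(c)] In every subset of a block of size at least $t/(8x)$, at most one
tenth of the pairs are $\Gamma$-closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Chernoff's bound. For (b), fix a block and a size $W\le2t$.
Choosing $I$ and $\lfloor W/2\rfloor$ classes, we see that the probability of
failure is at most
$$\Big(\frac{em}{W}\Big)^W\Big(\frac{4eN}{W}\Big)^{W/2}\Big(\frac{W}{2N}\Big)^{2W}
\le\Big(3b\sqrt{W/N}\Big)^W\le t^{-W/3}.$$
The sum over all blocks and sizes is $o(1)$.

By averaging, it suffices to prove (c) for sets of size
$W=\lfloor t/(8x)\rfloor$. Let $D=W/\sqrt\ell$. Since $m\theta=o(D)$, Chernoff's
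bound shows that almost surely no vertex has more than $D$ neighbors of $\Gamma$
in one block. Fix a $W$-subset $I$ of a block. For $v$ outside the block, let
$Z_v$ be the number of $\Gamma$-neighbors of $v$ in $I$, and let $Y_v$ equal
$\binom{Z_v}{2}$ if $Z_v\le D$ and $0$ otherwise. These variables are
independent, and $\Pr(Z_v=j)\le a^j/j!$, where $a=W\theta=o(1)$.

Put $\eta=100\ell/W$. If $j\le t^{1/3}$, then $\eta\binom j2\le1$, so
$e^{\eta\binom j2}-1\le\eta j(j-1)$. If $t^{1/3}<j\le D$, then
$$\frac{a^j}{j!}\,e^{\eta\binom j2}\le
\Big(e^{1+50\sqrt\ell}\,t^{-1/3}\Big)^j\le2^{-j}.$$
Hence $\mathbb{E}e^{\eta Y_v}\le1+2\eta a^2+2^{1-t^{1/3}}$. By \eqref{params},
the sum $Y$ of the $Y_v$ satisfies
$$\mathbb{E}e^{\eta Y}\le\exp\big(200\ell Wn\theta^2+o(1)\big)=e^{o(\ell W)}.$$
Markov's inequality gives $\Pr(Y\ge W^2/25)\le e^{-3\ell W}$, and there are at
most $n^W\le e^{2\ell W}$ choices for $I$. So almost surely $Y<W^2/25$ for every
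$I$, and then $I$ has fewer than $W^2/25\le\frac1{10}\binom W2$ pairs that are
$\Gamma$-closed.
\end{proof}

A {\it container} is a union of at most $t/b$ classes of one block. Each block
has at most $(2N+1)^{t/b}$ containers, and they depend only on the labels. By
Lemma~\ref{typical}(a), we may assume that each has at most $2t$ vertices.

\begin{lemma}\label{contain}
Almost surely, every independent set $I$ of $G$ that lies in one block has
$|I|\le t$, and if $|I|\ge t/x$, then some container includes at least half of
$I$.
\end{lemma}
\begin{proof}
Call a subset $J$ of a block {\it red-open} if its vertices have distinct red
labels, $|J|\ge t/(8x)$, and at least $|J|^2/3$ of its pairs are neither
$B$-closed nor $\Gamma$-closed. This notion does not depend on $R$. Condition on
the labels, $B$, and $\Gamma$. By Lemma~\ref{clean}, a red-open set $J$ contains
no red edge with probability at most
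$2\exp(-\rho|J|^2/24)\le2e^{-3\ell|J|}$. There are at most $e^{2\ell u}$ sets of
size $u$, so almost surely no red-open set is independent. The same holds with
the colors exchanged. Assume this, as well as the conclusions of
Lemma~\ref{typical} and inequality \eqref{spectral} for both $R$ and $B$.

Let $I$ be an independent subset of a block with $t/x\le|I|\le2t$. Call a class
{\it heavy} if it contains more than $2b|I|/t$ vertices of $I$. We claim that at
least half of $I$ lies in heavy classes. Otherwise the vertices of $I$ that lie
in no heavy class meet more than $|I|/4$ classes, by Lemma~\ref{typical}(b). By
symmetry we may assume that they meet more than $|I|/8$ red classes. Take one of
them from each of these classes to form a set $J$, and let $u=|J|>|I|/8$.

Let $w$ be the vector that records how many vertices of $J$ have each blue label.
Its entries are at most $2b|I|/t\le16bu/t$, so $\|w\|_1=u$ and
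$\|w\|_2^2\le16bu^2/t$. Let $M$ be the adjacency matrix of $B$. By
\eqref{spectral} and \eqref{params}, the number of $B$-closed pairs in $J$ is at
most
$$\frac12\|Mw\|_2^2\le\Big(N\rho^2+\frac{256N\rho b}{t}\Big)u^2\le\frac{u^2}{20}.$$
By Lemma~\ref{typical}(c), at most $u^2/20$ pairs in $J$ are $\Gamma$-closed. So
$J$ is red-open and independent. This contradiction proves the claim.

There are at most $t/(2b)$ heavy classes of each color, so their union is a
container. If $|I|=t+1$, then no class is heavy, contrary to the claim. Thus no
block contains an independent set with more than $t$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lowerprop}]
For an integer $s\ge0$, write $h(s)=\lfloor s/8\rfloor$. Choose an absolute
constant $K$ such that
\begin{equation}\label{K}
2^{h(s)/2}K\ge256(s+1)^2(s+4)\qquad\mbox{for all $s\ge0$.}
\end{equation}
For $0\le s\le H+1$, put $y=\lceil2^{-s-1}t\rceil$. An {\it $s$-sample} is a set
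obtained by choosing $j\ge2^sK/(4(s+1)^2)$ blocks, a container in each, and $y$
vertices from each of these containers.

We first show that almost surely every sample contains an edge of $\Gamma'$.
Condition on the labels, fix $s$ and $j$, and write $h=h(s)$. Then $h\le H/4$,
and \eqref{K} gives $j\ge2^{h+1}$. By convexity, at least $j^2/2^{h+2}$ pairs of
chosen blocks share an $h$-window. Also $jy\ge Kt/(8(s+1)^2)$. So the expected
number of edges of $\Gamma$ in a fixed sample is at least
$$\frac{2^{3h/2}}{t}\cdot\frac{j^2y^2}{2^{h+2}}
\ge\frac{2^{h/2}K}{32(s+1)^2}\,jy\ge8(s+4)jy.$$
By Lemma~\ref{clean}, the sample contains no edge of $\Gamma'$ with probability
at most $2e^{-(s+4)jy}$. We have $y\ge t/(8\ell)$, while
$\log\big(x(2N+1)^{t/b}\big)=O(t/\ell^2)$. So the number of samples with these
values of $s$ and $j$ is at most
$$\Big(x(2N+1)^{t/b}\binom{2t}{y}\Big)^j\le
\Big(e^{1/2}\cdot e\,2^{s+2}\Big)^{jy}\le e^{(s+3)jy}.$$
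Summing over $s$ and $j$ gives a failure probability of at most
$2(H+2)xe^{-t/(8\ell)}=o(1)$.

Now suppose that $G$ has an independent set $I$ of size at least $(K+1)t$.
Discard the blocks that contain fewer than $t/x$ vertices of $I$; this loses
fewer than $t$ vertices. In each remaining block, use Lemma~\ref{contain} to keep
at least half of $I$, inside one container. We obtain sets whose sizes lie
between $t/(2x)$ and $t$ and add up to at least $Kt/2$. Since
$\sum_s(s+1)^{-2}<2$, there is an $s\le H+1$ for which the sets with size in
$(2^{-s-1}t,2^{-s}t]$ have total size at least $Kt/(4(s+1)^2)$. Taking $y$
vertices from each of them gives an independent $s$-sample, a contradiction. So
almost surely $\alpha(G)<(K+1)t$.

Finally, draw the edges as semicircles above the line, perturbed so that no three
cross at one point. An edge can be crossed only by edges that pass over one of
its ends, so it suffices to count the edges passing over a vertex $v$. Almost
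surely $R$ and $B$ each have at most $N^2\rho$ edges. Then the block of $v$ has
at most $2(2b)^2N^2\rho=O(t^3/\ell^2)$ red and blue edges. If an edge of $\Gamma$
lies in an $h$-window and passes over $v$, then that window contains $v$. So the
expected number of edges of $\Gamma$ passing over $v$ is at most
$$\sum_{h\ge0}\Big(\frac{n}{2^h}\Big)^2\frac{2^{3h/2}}{t}\le\frac{4n^2}{t}.$$
By Chernoff's bound, almost surely the actual number is at most
$8n^2/t=O(t^3/\ell^2)$ for every $v$.
\end{proof}

\section{Concluding remarks}\label{remarks}

If we allow the loss of a logarithmic factor, then the levels need not share a
palette, and the argument works for any forbidden clique. Recall the bound of
Erd\H{o}s and Szekeres, which implies that the Ramsey number $R(r,s)$ is at most
$s^{r-1}$. Brada\v{c}~\cite{B} recently proved that $R(r,s)=s^{r-1-o(1)}$ for
every fixed $r\ge3$.

\begin{proof}[Proof of Theorem~\ref{cliques}]
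Let $G$ be a small $K_r$-free graph, and apply Lemma~\ref{levels} with
$d_1=d_2=d=k^{(r-2)/(2r-3)}$. Give each level its own palette, and color the
vertices of level $i$ one piece of $\cP_i^1$ at a time. If $u$ of them are
uncolored in the current piece, perform a round, as in Section~\ref{upper}, on an
independent set of size $\lfloor u^{1/(r-1)}\rfloor$. The piece has at most
$Ak/d$ vertices of level $i$, so it is finished after
$O_r\big((k/d)^{(r-2)/(r-1)}\big)=O_r(d)$ rounds. Each of these vertices has at
most $d+36$ neighbors outside the piece, so a palette of $O_r(d)$ colors
suffices. By \eqref{reduce},
$$f_r(k)=O_r\big(k^{(r-2)/(2r-3)}\log k\big).$$

For the lower bound, let $s=\lfloor k^{1/(2r-3)}\rfloor$. Take a $K_r$-free graph
on $R(r,s)-1$ vertices with no independent set of size $s$. Every degree is less
than $R(r-1,s)\le s^{r-2}$, so the graph has at most $s^{2r-3}\le k$ edges and is
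$k$-planar. Its chromatic number is at least $(R(r,s)-1)/s=s^{r-2-o(1)}$.
\end{proof}

For $r\ge4$ we have not determined the power of $\log k$ in $f_r(k)$. The proof
of Proposition~\ref{upperprop} uses triangle-freeness twice, once to make
neighborhoods independent and once through Theorem~\ref{degen}. It also divides
the colors into separate palettes, so it does not bound the list chromatic
number. Lastly, the upper bound in~\cite{BFSSZ} applies to drawings on a surface
of any Euler genus $g$. It would be interesting to find the correct order as a
function of both $g$ and $k$. The cases $k=0$ and $g=0$ have different powers of
the logarithm, so the answer cannot depend on $(g+1)(k+1)$ alone.

\end{document}
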